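# The weak-field continuum limits of four-dimensional Regge calculus

Claude

*Autonomous unpublished manuscript*

## Abstract

The weak-field continuum limits of Regge calculus on periodic triangulations of Euclidean four-space are characterized. We linearize the Regge action at the flat metric and eliminate all edges except the axes and face diagonals of the hypercubic lattice, which carry the ten components of the metric. We prove that every gauge-invariant quadratic action with rational symbol arises in this way, exactly, from some periodic triangulation. The continuum limits are therefore precisely the gauge-invariant actions with homogeneous rational symbol. Besides linearized general relativity, with any value and sign of Newton's constant, they include non-local, higher-order and Lorentzian theories.

**Keywords:** Regge calculus, Continuum limit, Triangulation dependence, Non-locality

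## 1 Introduction

Regge calculus [1] replaces a Riemannian manifold by a complex of flat simplices, and the Einstein–Hilbert action by a function of the edge lengths. It is a standard starting point for lattice quantum gravity and has also been used as a numerical scheme. Both uses rest on the expectation that Einstein's theory is recovered at long wavelengths, whichever triangulation is chosen. For the weak-field expansion this expectation is stated, for instance, in [2].

Several kinds of results support it. Cheeger, Müller and Schrader [3] proved that the Regge action of the interpolants of a smooth metric converges, provided the simplices do not degenerate; see also [4]. Roček and Williams [5] linearized the action on the standard triangulation of the hypercubic lattice and recovered the Fierz–Pauli action. The same leading term has been found on Lorentzian versions of that lattice [6] and, for the area version of the action, on the centrally subdivided hypercubic lattice [7]. Convergence of linearized solutions is studied in [8, 9]. In three dimensions, Christiansen [10] proved spectral convergence on general meshes. In four dimensions, Brewin [11] questioned the consistency of the equations on generic meshes, and in [12] his findings were reconciled with convergence by means of mesh-scale oscillations.

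A periodic triangulation generally has many more edges per cell than the ten components of a metric. In the lattices of [5, 6, 7] the additional modes are heavy or decouple. This leaves open which theories can appear once the additional modes are eliminated on an arbitrary periodic triangulation.

In this paper we answer that question completely. Our main results are the following.

1. Every gauge-invariant quadratic lattice action with rational symbol is exactly the effective action of the linearized Regge action on some periodic triangulation.
2. The continuum limits are precisely the gauge-invariant actions whose symbol is rational and homogeneous. Each is attained by rescaling one fixed triangulation, so the simplices never degenerate.

Thus the weak-field limit is not independent of the triangulation, and it obeys no restriction beyond the obvious ones. There is no conflict with [3], which concerns the action of interpolants and not of solutions.

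The proof makes the deficit angles interact through a network of hidden variables created by local changes of the triangulation. The idea of characterizing all limits by synthesizing networks comes from the theory of elastic composites [13, 14]. Our Lemma 4 is a form of the Hessian formulas for Pachner moves of Dittrich, Steinhaus and Kamiński [15, 16], who also identified the role of the circumscribed sphere. We prove it because we need its boundary terms too. The main new steps are the tuning of a single triangle (Lemma 6) and the wiring of distant triangles (Lemma 9).

In Sec. 2 we describe the linearized action, and in Sec. 3 we state the results. In Sec. 4 we compute the effect of local moves. In Sec. 5 we assemble these moves into networks, and in Sec. 6 we prove the theorems.

**Notation.** The canonical basis of $\mathbb R^4$ is $e_1,\dots,e_4$. The word *simplex* means 4-simplex, and a *facet* is one of its tetrahedra. Two simplices are *adjacent* if they share a facet. The *star* of a face is the set of simplices containing it, and $*$ denotes the join. We write $[w,w']$ for the determinant of two plane vectors, $\mathbb T^4=\{z\in\mathbb C^4:|z_i|=1\}$, and $\mathbf 1=(1,1,1,1)$. Laurent polynomials and rational functions of $z$ always have real coefficients.

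## 2 The linearized action of a periodic triangulation

Let $\mathcal T$ be a locally finite triangulation of $\mathbb R^4$ by straight simplices. Let $A_t$ be the area of a triangle $t$, and $\theta_{\sigma t}$ the dihedral angle of a simplex $\sigma$ at $t$. The Regge action is
$$\sum_t A_t\Big(2\pi-\sum_{\sigma\supset t}\theta_{\sigma t}\Big),$$
regarded as a function of the squared edge lengths.

Let $x=(x_e)$ be a variation of the squared lengths. A prime denotes the derivative in the direction $x$ at the Euclidean lengths. The linearized deficit angle is
$$\varepsilon_t(x)=-\sum_{\sigma\supset t}\theta'_{\sigma t}(x).$$
By Schläfli's identity the flat metric is critical, and the second variation is the symmetric bilinear form $\sum_tA_t'(y)\,\varepsilon_t(x)$. For finitely supported $x$, its quadratic form is
$$Q_{\mathcal T}(x)=-\sum_\sigma q_\sigma(x),\qquad q_\sigma(x):=\sum_{t\subset\sigma}A'_t(x)\,\theta'_{\sigma t}(x).\tag{2.1}$$
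A displacement $\xi$ of the vertices induces the *gauge mode* $x_{vv'}=2(v-v')\cdot(\xi_v-\xi_{v'})$. Gauge modes have zero deficits, so they lie in the kernel of $Q_{\mathcal T}$.

We call $\mathcal T$ *periodic* if it is invariant under $\mathbb Z^4$. We then work with Bloch data, $x_{e+n}=z^nx_e$ with $z\in\mathbb T^4$. On such data a real periodic operator of finite range acts through its *symbol*, a matrix of Laurent polynomials. The symbol $Q_{\mathcal T}(z)$ is Hermitian.

Let $\mathcal K$ be the standard, or Kuhn, triangulation. Its simplices have vertices $y,\ y+e_{\pi(1)},\dots,\ y+e_{\pi(1)}+\dots+e_{\pi(4)}$, with $y\in\mathbb Z^4$ and $\pi$ a permutation. It has 50 orbits of triangles and 15 orbits of edges $[y,y+\sum_{i\in I}e_i]$, whose variables we denote by $x_I$.

The ten orbits with $|I|\le2$ are called *observed*. They define the perturbation $H\in\mathbb C^{10}$ of the metric tensor:
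$$H_{ii}=x_{\{i\}},\qquad H_{ij}=\tfrac12\big(x_{\{i,j\}}-x_{\{i\}}-x_{\{j\}}\big)\quad(i\ne j).$$
A Bloch displacement $\xi\in\mathbb C^4$ of the lattice points gives $H=\Gamma_1(z)\xi$, where
$$(\Gamma_1\xi)_{ii}=2(z_i-1)\xi_i,\qquad(\Gamma_1\xi)_{ij}=z_i(z_j-1)\xi_i+z_j(z_i-1)\xi_j.\tag{2.2}$$
The matrix $\Gamma_1(z)$ is injective for $z\ne\mathbf 1$, and
$$\ell^{-1}\Gamma_1(e^{i\ell k})\xi\to i(k\otimes\xi+\xi\otimes k)\qquad\text{as }\ell\to0.\tag{2.3}$$

## 3 Main definitions and results

A periodic triangulation is *admissible* if it contains the observed edges. Write $x=(H,x^\circ)$, where $x^\circ$ collects the other edges, and split $Q_{\mathcal T}(z)$ into blocks accordingly.

Suppose that for every $H$ the linearized Regge equations on the unobserved edges,
$$Q_{21}H+Q_{22}x^\circ=0,\tag{3.1}$$
have a solution. Then $Q_{11}H+Q_{12}x^\circ$ does not depend on the solution chosen. We denote it by $P_{\mathcal T}(z)H$ and call $P_{\mathcal T}(z)$ the *effective action*. We say that $z$ is *regular* if, in addition, the solution of (3.1) is unique up to displacements of the vertices outside $\mathbb Z^4$.

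A *lattice action* is a $10\times10$ matrix $P(z)$ of rational functions, Hermitian on $\mathbb T^4$, such that $P\Gamma_1=0$. A *denominator* of $P$ is a non-zero Laurent polynomial $d_0$, real on $\mathbb T^4$, such that $d_0P$ is a matrix of Laurent polynomials.

**Theorem 1.** *Let $P$ be a lattice action with denominator $d_0$. There is an admissible triangulation $\mathcal T$ for which every $z\neq\mathbf 1$ with $d_0(z)\ne0$ is regular, and*
$$P_{\mathcal T}(z)=P(z).$$
*Conversely, if an admissible triangulation has an effective action at almost every $z$, then $P_{\mathcal T}$ agrees almost everywhere with a lattice action.*

On the rescaled triangulation $\ell\mathcal T$, the effective action per unit volume of a wave with wave vector $k$ is $\ell^{-2}P_{\mathcal T}(e^{i\ell k})$. More generally, for $m\in\mathbb Z$, we say that $\mathcal P$ is the *continuum limit of order $m$* of $\mathcal T$ if
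$$\ell^{-m}P_{\mathcal T}(e^{i\ell k})\to\mathcal P(k)\quad\text{as }\ell\to0,\ \text{ for almost every }k\in\mathbb R^4.\tag{3.2}$$
Here $P_{\mathcal T}$ is identified with its rational representative. The case $m=2$ is the usual normalization.

A *continuum action of order $m$* is a Hermitian $10\times10$ matrix $\mathcal P(k)$ with two properties:

- its entries are rational functions of $ik$ with real coefficients, homogeneous of degree $m$;
- $\mathcal P(k)(k\otimes\eta+\eta\otimes k)=0$ for all $\eta$.

**Theorem 2.** *The continuum limits of order $m$ of admissible triangulations are exactly the continuum actions of order $m$. Given such an action $\mathcal P$, the triangulation can be chosen so that, for every $k\neq0$ that is not a pole of $\mathcal P$, the point $e^{i\ell k}$ is regular for small $\ell$ and (3.2) holds.*

The next statement translates these results into statements about solutions.

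**Corollary 3.** *(i) At a regular $z$, the map $x\mapsto H$ induces an isomorphism*
$$\ker Q_{\mathcal T}(z)/\{\text{gauge modes}\}\ \cong\ \ker P_{\mathcal T}(z)/\operatorname{ran}\Gamma_1(z).$$

*(ii) Let $\mathcal P$, $\mathcal T$ and $k$ be as in Theorem 2, and suppose that $\ker\mathcal P(k)=\{k\otimes\eta+\eta\otimes k\}$. Let $J$ be orthogonal to this kernel, and let $J_\ell$ be its orthogonal projection onto $(\operatorname{ran}\Gamma_1(e^{i\ell k}))^\perp$. For small $\ell$ the system*
$$\ell^{-m}Q_{\mathcal T}(e^{i\ell k})\,x=(J_\ell,0)$$
*has a solution, unique up to gauge modes. In the gauge $H\perp\operatorname{ran}\Gamma_1$, its observed part converges to a solution of $\mathcal P(k)H=J$.*

To give examples, let $H^\perp=\Pi H\Pi$ with $\Pi=\mathrm{Id}-k\otimes k/|k|^2$. The limit found in [5] is a fixed multiple of the Fierz–Pauli form $|k|^2\big(|H^\perp|^2-|\operatorname{tr}H^\perp|^2\big)$. By Theorem 2, each of the following is also a continuum limit.

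- Any real multiple of the Fierz–Pauli form.
- The form $|k|^2\big(a|H^\perp|^2-b|\operatorname{tr}H^\perp|^2\big)$, for any real $a,b$. It differs from a multiple of the Fierz–Pauli form by a non-local term $R\Delta^{-1}R$, where $R$ is the linearized scalar curvature.
- The Fierz–Pauli form of any other constant metric, including a Lorentzian one.
- Linearized Weyl gravity ($m=4$), and the gauge-invariant mass term $|H^\perp|^2$ ($m=0$).

**Remark 1.** The effective action refers to the metric read off the observed edges. Another way of averaging the edge lengths may give a different symbol on the same triangulation. The left-hand side of Corollary 3(i), however, involves no such choice.

**Remark 2.** Our triangulations are finely tuned. We make no claim about generic triangulations, Lorentzian backgrounds, or the nonlinear equations.

## 4 Coning moves and their actions

Let $\sigma=[v_0,\dots,v_4]$ have volume $V$, and let $p$ be a point whose barycentric coordinates $\beta_0,\dots,\beta_4$ are all non-zero. Let $\sigma_i$ be $\sigma$ with $v_i$ replaced by $p$. Set $v_5=p$ and $\mu=(\beta_0,\dots,\beta_4,-1)$, and define
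$$D_\sigma(p):=\sum_{i=0}^4\beta_i|v_i|^2-|p|^2,\qquad\omega_\sigma(x):=-\sum_{0\le j<k\le5}\mu_j\mu_k\,x_{jk}.$$
If the circumscribed sphere of $\sigma$ has centre $o$ and radius $R$, then $D_\sigma(p)=R^2-|p-o|^2$. In particular $D_\sigma>0$ on $\sigma$, except at its vertices. By convention, $\theta_{\sigma t}=0$ when $t$ is not a face of $\sigma$.

**Lemma 4.** *For every triangle $t$ with vertices among $v_0,\dots,v_5$,*
$$\sum_{i=0}^4\operatorname{sgn}(\beta_i)\,\theta'_{\sigma_it}-\theta'_{\sigma t}=a_{\sigma t}\,\omega_\sigma,\qquad a_{\sigma t}:=-\frac{A_t}{24V\prod_{v_k\notin t}\mu_k}.\tag{4.1}$$
*Moreover,*
$$q_\sigma-\sum_{i=0}^4\operatorname{sgn}(\beta_i)\,q_{\sigma_i}=c_\sigma\,\omega_\sigma^2,\qquad c_\sigma:=\frac{D_\sigma(p)}{192\,V\beta_0\cdots\beta_4}.\tag{4.2}$$

*Proof.* Put $\sigma_5=\sigma$ and $\Omega=-\omega_\sigma$. The simplex $\sigma_k$ omits $v_k$ and has volume $|\mu_k|V$. The left-hand side of (4.1) is
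$$\Theta_t:=\sum_{k=0}^5\operatorname{sgn}(\mu_k)\,\theta'_{\sigma_kt}.$$
Since $\sum\mu_k=0$ and $\sum\mu_kv_k=0$, the form $\Omega$ vanishes on gauge modes. By moving the points we can vary at will the ten edges of $\sigma$ and four edges at $p$. Hence the gauge modes fill the 14-dimensional kernel of $\Omega$.

Let $v_a,v_b,v_c$ be the points not in $t$. Let $w_a,w_b,w_c$ be their projections onto the normal plane of $t$, with $t$ projected to the origin. Then $\mu_aw_a+\mu_bw_b+\mu_cw_c=0$. So $[w_a,w_b]$, $[w_b,w_c]$, $[w_c,w_a]$ are proportional to $\mu_c,\mu_a,\mu_b$, and $\sum_k\operatorname{sgn}(\mu_k)\theta_{\sigma_kt}$ is a multiple of $2\pi$. This remains true when the points move. Therefore $\Theta_t$ is a multiple of $\Omega$.

To find the multiple, vary $x_{ab}$ only. Then only $\theta_{\sigma_ct}$ changes. By the law of cosines it does so at the rate
$$\frac1{2|[w_a,w_b]|}=\frac{A_t}{24|\mu_c|V},$$
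because the volume of $\sigma_c$ is $A_t|[w_a,w_b]|/12$. Thus $\Theta_t=A_t\Omega/(24V\mu_a\mu_b\mu_c)$, which is (4.1).

By Heron's formula,
$$A_tA'_t=\frac18\sum x_{ij}\,(v_i-v_k)\cdot(v_j-v_k),$$
where the sum is over the edges $ij$ of $t$ and $k$ is the remaining vertex. For any $i,j$ we have $\sum_k\mu_k(v_i-v_k)\cdot(v_j-v_k)=\sum_k\mu_k|v_k|^2=D_\sigma(p)$. Hence
$$\sum_k\operatorname{sgn}(\mu_k)\,q_{\sigma_k}=\sum_tA'_t\Theta_t=\frac{\Omega}{24V\prod\mu}\sum_{t=[ijk]}\mu_i\mu_j\mu_k\,A_tA'_t=\frac{D_\sigma(p)\,\Omega^2}{192V\prod\mu}.$$
Since $\prod\mu=-\prod\beta$, this is (4.2). ∎

When $D_\sigma(p)\neq0$, we set $g_\sigma(t,u;p):=a_{\sigma t}a_{\sigma u}/c_\sigma$. For $t=[v_0,v_1,v_2]$ and $u=[v_0,v_3,v_4]$ this gives
$$g_\sigma(t,t;p)=\frac{A_t^2\,\beta_0\beta_1\beta_2}{3VD_\sigma(p)\,\beta_3\beta_4},\qquad g_\sigma(t,u;p)=\frac{A_tA_u\,\beta_0}{3VD_\sigma(p)}.\tag{4.3}$$

Let $f$ be a simplex, a facet or a triangle of a triangulation. A *move at $f$* is the stellar subdivision of $f$ with a slightly displaced new vertex. That is, we replace the star of $f$ by the cone over its boundary, with apex $p$ close to a relatively interior point of $f$. For each $\sigma$ in the star we require that:

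- the barycentric coordinates of $p$ are non-zero;
- those belonging to the vertices of $f$ are positive;
- $D_\sigma(p)>0$.

The new simplices are the $\sigma_i$ with $v_i\in f$; we call them the *children* of $\sigma$. When $f$ is a simplex, any interior point is allowed, and we say that $f$ is *stacked*. No move destroys an edge. The only triangle that can be destroyed is $f$ itself.

**Lemma 5.** *After a move at $f$,*
$$Q^{\rm new}=Q^{\rm old}+\sum_{\sigma\supset f}c_\sigma\omega_\sigma^2,\qquad\varepsilon^{\rm new}_t=\varepsilon_t^{\rm old}-\sum_{\sigma\supset f}a_{\sigma t}\,\omega_\sigma.\tag{4.4}$$
*Here the deficit of an absent triangle is zero, and $a_{\sigma t}=0$ if the vertices of $t$ are not among those of $\sigma$ and $p$.*

*For given data on the old edges, the $\omega_\sigma$ determine the data on the new edges up to a displacement of $p$. If $f$ is a simplex or a facet, the $\omega_\sigma$ are arbitrary. If $f$ is a triangle, they are subject only to*
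$$\varepsilon_f^{\rm old}=\sum_{\sigma\supset f}a_{\sigma f}\,\omega_\sigma.\tag{4.5}$$

*Proof.* Sum (4.1) and (4.2) over the star. If $v_i\notin f$, then $\sigma_i$ is the cone over a facet interior to the star. It occurs twice, with opposite signs, and cancels. The remaining terms are the children, each with a positive sign. This proves (4.4), and (4.5) is the case $t=f$.

Suppose that the old data and all the $\omega_\sigma$ vanish. On each $\sigma$ we then have $\sum\beta_ix_{pv_i}=0$, so $x_{pv_i}=2(p-v_i)\cdot\xi_\sigma$ for some vector $\xi_\sigma$. The four vectors $p-v_i$ belonging to an interior facet are independent, so all the $\xi_\sigma$ coincide. Thus the linear map from the new edges to $(\omega_\sigma)$ has a four-dimensional kernel, made of the displacements of $p$.

In the three cases the star has $1$, $2$ and $n$ simplices, and there are $5$, $6$ and $n+3$ new edges. The ranks are therefore $1$, $2$ and $n-1$. ∎

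The next lemma shows that one triangle can be tuned to any value. Let $t$ be a triangle and $\sigma$ a simplex containing it. Stack $\sigma$ at $q$, and then perform a move at $t$ with apex $p$. Set
$$\Psi(p,q):=g_\sigma(t,t;q)+\sum_\rho g_\rho(t,t;p),$$
where $\rho$ ranges over the star of $t$ after the stacking.

**Lemma 6.** *As $p$ and $q$ vary, $\Psi(p,q)$ takes every real value.*

*Proof.* Write $\Psi=\Phi(p)+B(p,q)$, where $\Phi(p)$ is the sum of $g_\rho(t,t;p)$ over the original star.

Project onto the normal plane of $t$. The other vertices of the original star project to vectors $w_j$, with polar angles $\varphi_j$ in counter-clockwise order. Let $\rho_j$ be the simplex between $w_j$ and $w_{j+1}$. Fix an interior point $p_0$ of $t$. Fix also a unit normal vector $\nu$, with polar angle $\varphi$, which is parallel to no $w_j$ and is such that neither $\nu$ nor $-\nu$ lies in the sector of $\sigma$. We take $p=p_0+\delta\nu$ with $\delta>0$ small.

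*Step 1: $\Phi$ has a finite limit $\Phi_0$ as $\delta\to0$.* Let $F_j=\beta_0\beta_1\beta_2/D_{\rho_j}$, where $\beta_0,\beta_1,\beta_2$ are the barycentric coordinates in $\rho_j$ belonging to $t$. This function is smooth near $p_0$. The other two coordinates of $p$ are
$$\frac{\delta[\nu,w_{j+1}]}{[w_j,w_{j+1}]}\qquad\text{and}\qquad\frac{\delta[w_j,\nu]}{[w_j,w_{j+1}]},$$
and $\rho_j$ has volume $A_t[w_j,w_{j+1}]/12$. Hence (4.3) gives
$$g_{\rho_j}(t,t;p)=\frac{4A_t}{\delta^2}F_j(p)\big(\cot(\varphi-\varphi_j)-\cot(\varphi-\varphi_{j+1})\big).$$
Summing by parts,
$$\Phi(p)=\frac{4A_t}{\delta^2}\sum_j(F_j-F_{j-1})(p)\cot(\varphi-\varphi_j).$$
The functions $F_j$ and $F_{j-1}$ agree on the hyperplane of the common facet. So at $p_0$ we have $\nabla F_j-\nabla F_{j-1}=m_jn_j$, with $m_j\in\mathbb R$ and $n_j=(-\sin\varphi_j,\cos\varphi_j)$. Summing around the star gives $\sum m_jn_j=0$. In the expansion of $\Phi$ there is thus no term in $\delta^{-2}$, and the coefficient of $\delta^{-1}$ is
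$$4A_t\sum_jm_j\cos(\varphi-\varphi_j)=0.$$

*Step 2: a formula for $B$.* Let $\sigma=[v_0,\dots,v_4]$ and $t=[v_0,v_1,v_2]$. Let $\beta$ and $\gamma$ be the barycentric coordinates of $p$ and $q$ in $\sigma$. Put $D_p=D_\sigma(p)$, $D_q=D_\sigma(q)$, and $r_a=\beta_a/\gamma_a$ for $a=3,4$. By the choice of $\nu$, the numbers $r_3$ and $r_4$ have opposite signs.

The stacking replaces $\sigma$, in the star of $t$, by the two simplices in which $q$ takes the place of $v_a$. Such a simplex has volume $\gamma_aV$. In it, $p$ has coordinate $r_a$ at $q$ and $\beta_i-r_a\gamma_i$ at $v_i$, and the value of $D$ at $p$ is $D_p-r_aD_q$. Define
$$N(r):=\frac{\prod_{i=0}^2(\beta_i-r\gamma_i)}{D_p-rD_q}.$$
Then (4.3) yields
$$B=\frac{A_t^2}{3V\gamma_3\gamma_4}\left(\frac{\gamma_0\gamma_1\gamma_2}{D_q}-\frac{N(0)}{r_3r_4}-\frac{N(r_3)}{r_3(r_3-r_4)}-\frac{N(r_4)}{r_4(r_4-r_3)}\right).$$
The three subtracted terms add up to the second divided difference of $N$ at $0,r_3,r_4$. Now $N$ is a quadratic polynomial with leading coefficient $\gamma_0\gamma_1\gamma_2/D_q$, plus the remainder
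$$\frac{\prod_{i=0}^2(\beta_iD_q-\gamma_iD_p)}{D_q^3\,(D_p-rD_q)}.$$
The polynomial part cancels the first term, and we obtain
$$B(p,q)=-\frac{A_t^2}{3V\gamma_3\gamma_4}\,\frac{\prod_{i=0}^2(\beta_iD_q-\gamma_iD_p)}{D_qD_p\,(D_p-r_3D_q)(D_p-r_4D_q)}.$$
Let $b_0,b_1,b_2$ be the coordinates of $p_0$, and let $D_0=D_\sigma(p_0)>0$. As $\delta\to0$, locally uniformly for $q$ in the interior of $\sigma$, $B$ converges to
$$B_0(q)=-\frac{A_t^2\,h_0(q)h_1(q)h_2(q)}{3V\gamma_3\gamma_4\,D_qD_0^3},\qquad h_i(q):=b_iD_\sigma(q)-\gamma_iD_0.$$

*Step 3: conclusion.* On the plane of $t$, the function $h_i$ is $-b_i|q|^2$ plus an affine function. It vanishes at $p_0$ and at two vertices of $t$. Its zero set is therefore a circle through $p_0$, across which it changes sign. Along a line through $p_0$ tangent to none of the three circles, all three factors change sign at $p_0$. So $h_0h_1h_2$ takes both signs in the interior of $t$.

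If $q$ tends to an interior point of $t$, then $\gamma_3\gamma_4\to0^+$ while $D_q$ tends to a positive number. It follows that $B_0$ is unbounded above and below.

Given a real number, choose a segment in the interior of $\sigma$ at whose ends $\Phi_0+B_0$ is respectively larger and smaller than that number. For small $\delta$ the same is true of $\Psi(p,\cdot)$. Moreover, for small $\delta$ the point $p$ is an allowed apex for every $q$ on the segment; here we use $r_3\ne r_4$. The intermediate value theorem concludes the proof. ∎

## 5 Networks of triangles

From now on every move is performed together with all its translates. For moves at simplices and facets this is always possible, since a simplex is never adjacent to one of its translates.

A *network* consists of two things:

- a triangulation obtained from $\mathcal K$ by finitely many periodic moves at simplices and facets;
- a periodic set of its triangles, called *nodes*, which contains all the triangles of $\mathcal K$.

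Let $\alpha$ range over the simplices that were replaced during these moves. By Lemma 5,
$$Q=Q_{\mathcal K}+\sum_\alpha c_\alpha\omega_\alpha^2,\qquad\varepsilon_t=\varepsilon_t^{\mathcal K}-\sum_\alpha a_{\alpha t}\,\omega_\alpha,\tag{5.1}$$
where $\varepsilon^{\mathcal K}_t=0$ for $t\notin\mathcal K$. We say that $t$ *sees* $\alpha$ if $a_{\alpha t}\ne0$. This happens exactly when $t$ is a face of $\alpha$, or the join of an edge of $\alpha$ with the apex of its move.

The *matrix of the network* is indexed by the nodes and has entries
$$G_{tu}:=\sum_\alpha\frac{a_{\alpha t}\,a_{\alpha u}}{c_\alpha}.$$
It is real, symmetric, periodic and of finite range.

A network is *separated* if each simplex contains at most one node. A simplex containing no node is *free*. We use the following fact repeatedly:

> In a separated network, a move at a simplex or a facet preserves separation and does not change the off-diagonal entries of $G$.

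Indeed, each replaced simplex is seen by at most one existing node, and its children contain no other node.

Every simplex descends from a unique simplex of $\mathcal K$. A *zone* is the set of descendants of two equal or adjacent simplices of $\mathcal K$. Distinct simplices of a zone are not translates of one another. A zone is also connected through facets. This follows by induction, since the children of a simplex are mutually adjacent, and adjacent simplices have adjacent children.

A *full refinement* consists in stacking all simplices $\sigma$, at points $q_\sigma$, and then performing a move at each old facet $\tau$, with apex $q_\tau$. The resulting simplices are
$$s*q_\tau*q_\sigma,$$
one for each flag $s\subset\tau\subset\sigma$ with $s$ an old triangle. Each contains exactly one old triangle. Two of them are adjacent if their flags differ in a single entry.

**Lemma 7.** *After a full refinement of a separated network, the free simplices of each zone form a non-empty set connected through facets. Each node that lay in the zone lies in a simplex of the zone adjacent to one of them.*

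*Proof.* The simplex with flag $(s,\tau,\sigma)$ is free if and only if $s$ is not a node. Each $\sigma$ contains at most one node. So for fixed $\tau\subset\sigma$ there are at least three free flags, and they are mutually adjacent.

Two facets $\tau,\tau'$ of $\sigma$ are connected through the triangle $\tau\cap\tau'$, unless that triangle is the node. This excludes at most one of the ten pairs of facets. Hence the free flags of $\sigma$ are connected.

Flags of adjacent simplices $\sigma,\sigma'$ are connected through any triangle of their common facet that is not a node. Finally, a flag $(t,\tau,\sigma)$ with $t$ a node is adjacent to the other flags $(s,\tau,\sigma)$, which are free. ∎

In particular, we can create an *isolated node* in a descendant of any simplex of $\mathcal K$. We stack a free simplex and declare one of the new triangles a node. The network stays separated, and the new node has no off-diagonal entries.

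**Lemma 8.** *In a separated network, let $\sigma,\sigma'$ be adjacent simplices containing nodes $t,t'$, neither of which lies in the common facet $\tau$. By moves inside $\sigma\cup\sigma'$ we can create a node $u$ with $G_{tu}\ne0$ and $G_{t'u}\ne0$. The network stays separated and, up to translation, no other off-diagonal entry is created or changed.*

*Proof.* Write $t=v*e$ and $t'=v'*e'$, where $v,v'$ are the vertices opposite to $\tau$ and $e,e'$ are edges of $\tau$. Choose an edge $e''$ of $\tau$ different from both. Perform a move at $\tau$ with apex $p$, and declare $u=p*e''$ a node. The only nodes that see $\sigma$ are $t$ and $u$. The only nodes that see $\sigma'$ are $t'$ and $u$.

The children of $\sigma$ are the simplices $p*v*s$, with $s$ a triangle of $\tau$. If $e\cap e''=\emptyset$, none of them contains both $t$ and $u$, and $G_{tu}=a_{\sigma t}a_{\sigma u}/c_\sigma\ne0$.

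Otherwise exactly one child $\rho$ contains both, and $t\cap u$ is a single vertex. We stack $\rho$. Since $t$ and $u$ together contain all the vertices of $\rho$, this separates them. It adds to $G_{tu}$ the second quantity in (4.3). That quantity is positive inside $\rho$ and tends to zero at interior points of one facet, so it is not constant. We can therefore choose the stacking point so that $G_{tu}\ne0$.

The same argument applies in $\sigma'$. ∎

A *wire* from $t$ to $t'$ is a sequence of nodes $t,u_1,\dots,u_r,t'$, with $r\ge1$, such that consecutive nodes have a non-zero entry in $G$ and the $u_i$ have no other off-diagonal entries. The $u_i$ are its *inner nodes*.

**Lemma 9.** *Let $t\ne t'$ be nodes of a separated network. By further moves we can add a wire from $t$ to $t'$, together with its translates, with inner nodes that are new and lie in distinct orbits. The network stays separated, and the off-diagonal entries between old nodes are unchanged.*

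*Proof.* Suppose first that $t$ and $t'$ lie in one zone. Perform a full refinement. By Lemma 7 the zone contains distinct simplices $\rho_0,\dots,\rho_{n+1}$, with $n\ge1$, such that:

- consecutive ones share a facet $\tau_i=\rho_i\cap\rho_{i+1}$;
- $t\subset\rho_0$ and $t'\subset\rho_{n+1}$;
- $\rho_1,\dots,\rho_n$ are free.

No two of these simplices are translates of each other, and no $\tau_i$ contains a node.

For $1\le i\le n$, stack $\rho_i$ at a point $q_i$. Declare $q_i*\eta_i$ a node, where $\eta_i$ is an edge of the triangle $\tau_{i-1}\cap\tau_i$. This node is isolated, and it lies in both $q_i*\tau_{i-1}$ and $q_i*\tau_i$. Now apply Lemma 8 across each of $\tau_0,\dots,\tau_n$. The pairs of simplices involved are disjoint, even modulo translations, so we obtain a wire.

In general, choose a chain of adjacent simplices of $\mathcal K$ leading from an ancestor of a simplex containing $t$ to an ancestor of a simplex containing $t'$. Create an isolated node in a descendant of each intermediate simplex of the chain. Then join consecutive nodes by the first part of the proof. ∎

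Let $E(z)$ be the $50\times15$ symbol of the map $x\mapsto(\varepsilon_t^{\mathcal K}(x))$. We can now realize an arbitrary network matrix.

**Proposition 10.** *Let $\Lambda(z)$ be a Hermitian matrix of Laurent polynomials of size $50+N$, whose first 50 indices are the orbits of triangles of $\mathcal K$. There is a periodic triangulation $\mathcal T$, containing the edges of $\mathcal K$, with the following property.*

*Let $\Lambda(z)$ be invertible, and let $(\Lambda^{-1})_{00}$ be the upper left $50\times50$ block of its inverse. For all Bloch data on the edges of $\mathcal K$, the linearized Regge equations on the remaining edges of $\mathcal T$ have a solution, unique up to displacements of the new vertices. The resulting action on the edges of $\mathcal K$ is*
$$Q_{\mathcal K}+E^*(\Lambda^{-1})_{00}\,E.\tag{5.2}$$

*Proof.* *Step 1: the off-diagonal entries.* After a full refinement of $\mathcal K$, its triangles form a separated network. Add $N$ orbits of isolated nodes. We call all these nodes *main*, and regard $\Lambda$ as a real symmetric periodic matrix of finite range indexed by them.

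There are finitely many orbits of unordered pairs of distinct main nodes with $G_{tt'}\ne\Lambda_{tt'}$. For each of them, add a wire by Lemma 9.

*Step 2: choice of the diagonal entries.* Consider a wire $t,u_1,\dots,u_r,t'$, and let $M$ be the tridiagonal block of its inner nodes. Taking the Schur complement with respect to $M$ changes the diagonal entries at $t$ and $t'$, and adds
$$(-1)^r\,\frac{G_{tu_1}G_{u_1u_2}\cdots G_{u_rt'}}{\det M}$$
to the entry $(t,t')$. By choosing the diagonal of $M$ we can give $\det M$ any non-zero value. We can therefore make this entry equal to $\Lambda_{tt'}$.

Having done this for all wires, we choose the diagonal entries at the main nodes so that the Schur complement on the main nodes is exactly $\Lambda$. Call the resulting matrix $\widehat G$. It differs from $G$ only on the diagonal.

*Step 3: realization of the diagonal entries.* The stars of distinct nodes have no simplex in common. In the star of each node $t$, perform the stacking and the move at $t$ described in Lemma 6, with
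$$\Psi=\widehat G_{tt}-G_{tt}.$$
Let $\mathcal T$ be the final triangulation, and let $\alpha$ now range over all the simplices replaced at any stage. Those replaced in this step are seen by only one node. Hence
$$\sum_\alpha\frac{a_{\alpha t}\,a_{\alpha u}}{c_\alpha}=\widehat G_{tu}\qquad\text{for all nodes }t,u.$$

*Step 4: elimination.* Let $A(z)$ be the symbol of $(a_{\alpha t})$, with rows indexed by the nodes. Let $C=\operatorname{diag}(c_\alpha)$, so that $\widehat G=AC^{-1}A^*$. Let $\widehat E$ be $E$ completed by zero rows.

Apply Lemma 5 to each move in turn. Modulo displacements of the new vertices, Bloch data on $\mathcal T$ correspond one-to-one to pairs $(x,\omega)$, with $x$ given on the edges of $\mathcal K$, subject to the constraints (4.5). By (5.1) these constraints read
$$A\omega=\widehat Ex,$$
and the action is $x^*Q_{\mathcal K}x+\omega^*C\omega$.

For fixed $x$, an allowed $\omega$ is critical if and only if $C\omega=A^*\lambda$ for some $\lambda$. The constraint then becomes $\widehat G\lambda=\widehat Ex$. If $\Lambda(z)$ is invertible, so is $\widehat G(z)$, and the main block of $\widehat G^{-1}$ is $\Lambda^{-1}$. So there is exactly one critical $\omega$, and for it
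$$\omega^*C\omega=\lambda^*\widehat G\lambda=(Ex)^*(\Lambda^{-1})_{00}\,(Ex).$$
This proves (5.2). ∎

## 6 Proofs of Theorems 1 and 2

Let $\Gamma(z)$ be the $15\times4$ symbol of the gauge modes of $\mathcal K$. We first record that the deficits determine the edge data up to gauge.

**Lemma 11.** *For $z\ne\mathbf 1$ we have $\ker E(z)=\operatorname{ran}\Gamma(z)$.*

*Proof.* Gauge modes have zero deficits. Conversely, let $x$ be Bloch data with zero deficits. On each simplex, $x$ is induced by an affine vector field, unique up to an infinitesimal rigid motion. A choice of this field continues uniquely across facets. Continuing it once around a triangle $t$ changes it by an infinitesimal rotation about $t$, of angle $\pm\varepsilon_t=0$. Since $\mathbb R^4$ is simply connected, $x$ is induced by a global displacement $\xi$.

Let $S_j$ be the shift by $e_j$. Each $(S_j-z_j)\xi$ induces zero edge data, so it is a rigid motion. Suppose for definiteness that $z_1\neq1$. On rigid motions $S_1$ is unipotent, so $S_1-z_1$ is invertible there. By adding a rigid motion to $\xi$ we may therefore assume that $S_1\xi=z_1\xi$. Then $(S_j-z_j)\xi$ is a rigid motion annihilated by $S_1-z_1$, and so it vanishes. Thus $\xi$ is a Bloch displacement. ∎

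**Proof of Theorem 1.** Write data on $\mathcal K$ as $x=(H,y)$ with $y\in\mathbb C^5$, and split $\Gamma=(\Gamma_1,\Gamma_2)$ accordingly. Define a Hermitian rational matrix $\widehat P$ by
$$x^*\widehat Px:=H^*PH+\big|y-\Gamma_2(\Gamma_1^*\Gamma_1)^{-1}\Gamma_1^*H\big|^2.\tag{6.1}$$
Then $\widehat P\Gamma=0$. Hence $X:=\widehat P-Q_{\mathcal K}$ also satisfies $X\Gamma=0$.

By Lemma 11, the matrix $E^*E+\Gamma\Gamma^*$ is invertible for $z\neq\mathbf 1$. Set
$$L:=(E^*E+\Gamma\Gamma^*)^{-1}E^*,\qquad W:=L^*XL.$$
Again by Lemma 11, $LE$ is the orthogonal projection onto $(\operatorname{ran}\Gamma)^\perp$. Therefore
$$E^*WE=X.$$

The Laurent polynomial
$$d:=d_0\,\det(\Gamma_1^*\Gamma_1)^2\,\det(E^*E+\Gamma\Gamma^*)^2$$
is real on $\mathbb T^4$, and it does not vanish where $z\ne\mathbf 1$ and $d_0(z)\ne0$. Moreover, $dW$ is a Hermitian matrix of Laurent polynomials. We apply Proposition 10, with $N=50$, to
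$$\Lambda:=\begin{pmatrix}0&d\,\mathrm{Id}\\ d\,\mathrm{Id}&-d^2W\end{pmatrix}.$$
Where $d(z)\ne0$, this matrix is invertible and $(\Lambda^{-1})_{00}=W$. Eliminating the edges not in $\mathcal K$ thus gives
$$Q_{\mathcal K}+E^*WE=\widehat P.$$
By (6.1), the equations for $y$ then have a unique solution, and the remaining action is $P$. Hence $z$ is regular and $P_{\mathcal T}(z)=P(z)$.

For the converse, suppose that (3.1) is solvable for almost every $z$. Then $Q_{22}$ and $(Q_{22},Q_{21})$ have the same rank over the field of rational functions. So $Q_{22}Z=-Q_{21}$ has a rational solution $Z$, and almost everywhere
$$P_{\mathcal T}=Q_{11}+Q_{12}Z=Q_{11}-Z^*Q_{22}Z.$$
This matrix is rational and Hermitian. Every $H\in\operatorname{ran}\Gamma_1$ is the observed part of a gauge mode of $\mathcal T$, and gauge modes lie in $\ker Q_{\mathcal T}$. Hence $P_{\mathcal T}\Gamma_1=0$. ∎

**Proof of Theorem 2.** Let $\mathcal P$ be a continuum limit of order $m$. By Theorem 1, the entries of $P_{\mathcal T}(e^{ik})$ are quotients of power series in $ik$ with real coefficients. Each entry of the limit (3.2) is therefore either zero or the quotient of the lowest homogeneous parts of two such series, and in the latter case it has degree $m$. The limit is Hermitian. By (2.3), the identity $P_{\mathcal T}\Gamma_1=0$ passes to the limit. So $\mathcal P$ is a continuum action of order $m$.

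Conversely, let $\mathcal P$ be a continuum action of order $m$. Put
$$u_j=\frac{z_j+1}2,\qquad i\kappa_j=\frac{z_j-1}{u_j},$$
so that $\kappa_j=2\tan(k_j/2)$ when $z_j=e^{ik_j}$. Define the diagonal matrix $U(z)$ by
$$(UH)_{jj}=\frac{z_jH_{jj}}{u_j^2},\qquad(UH)_{jl}=\frac{H_{jl}}{u_ju_l}\quad(j\neq l).$$
From (2.2) we find
$$U\Gamma_1\xi=i(\kappa\otimes\zeta+\zeta\otimes\kappa),\qquad\zeta_j=z_j\xi_j/u_j.$$
It follows that
$$P(z):=U(z)^*\,\mathcal P(\kappa(z))\,U(z)$$
is a lattice action.

Let $\chi$ be the least common denominator of the entries of $\mathcal P$, which is homogeneous. For a large integer $n$, the function $d_0=|\chi(\kappa)|^2\prod_j|u_j|^{2n}$ is a denominator of $P$. Let $\mathcal T$ be the triangulation given by Theorem 1.

Let $k\ne0$ with $\chi(k)\neq0$, and put $z=e^{i\ell k}$. As $\ell\to0$ we have $\kappa/\ell\to k$ and $U\to\mathrm{Id}$. So for small $\ell$ we have $z\ne\mathbf 1$ and $d_0(z)\neq0$, and $z$ is regular. By homogeneity,
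$$\ell^{-m}P_{\mathcal T}(e^{i\ell k})=U^*\,\mathcal P(\kappa/\ell)\,U\to\mathcal P(k).$$
∎

**Proof of Corollary 3.** The system $Q_{\mathcal T}x=(J,0)$ is equivalent to (3.1) together with $P_{\mathcal T}H=J$. Gauge modes are mapped onto $\operatorname{ran}\Gamma_1$. At a regular $z$, a solution of (3.1) with $H\in\operatorname{ran}\Gamma_1$ is a gauge mode, by uniqueness. This proves (i).

For (ii), let $z=e^{i\ell k}$. By Theorem 2, (2.3) and the assumption on $\ker\mathcal P(k)$, the matrix
$$\ell^{-m}P_{\mathcal T}(z)+\ell^{-2}\,\Gamma_1(z)\Gamma_1(z)^*$$
converges to an invertible matrix. Its two summands are Hermitian and have orthogonal ranges. So for small $\ell$, its inverse maps $J_\ell$ to the unique $H\perp\operatorname{ran}\Gamma_1$ with $\ell^{-m}P_{\mathcal T}H=J_\ell$. Uniqueness of $x$ up to gauge follows from (i). Since $J_\ell\to J$, these $H$ converge to a solution of $\mathcal P(k)H=J$. ∎
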